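\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Detection of arbitrarily many weak signals in high-dimensional real- and complex-valued data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tests of sphericity based on $n$ real or complex Gaussian observations of dimension $p$, as $m=\min\{n,p\}\to\infty$. We find the asymptotic power envelope of invariant tests uniformly over \textit{all} covariance matrices, with no condition on the number, signs or sizes of the spikes, or on $p/n$. The envelope depends on one explicit quantity $W$, and the eigenvalue distributions under the null and the alternative are contiguous if and only if $W$ is bounded. We also show that the fixed-rank formula of Onatski (2012) for the log-likelihood ratio holds for sub-critical alternatives of any rank, with an error of order $(1+W)^{3/2}/m$. This order is optimal. The formula holds uniformly over alternatives with $r$ spikes bounded away from the phase transition threshold if and only if $r=o(m^{1/3})$. The main tool is an exact recursion for posterior means, driven by two operators that are nearly isometric.
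\end{abstract}

\textsc{Key words}: spiked covariance, diverging rank, signal detection, sphericity tests, contiguity, power envelope, spherical integral, Jack polynomials.

\section{Introduction}

In the spiked covariance model of Johnstone (2001), a spike below the phase transition threshold of Baik et al (2005) does not produce an outlying sample eigenvalue. It can still be detected with non-trivial power. Onatski et al (2013) proved this for one spike by finding the asymptotics of the likelihood ratio of the sample eigenvalues. Onatski (2012) treated $r$ spikes in complex data, and Onatski et al (2014) treated $r$ spikes in real data. In these papers $r$ is fixed, the ratio of the dimension $p$ to the sample size $n$ has a finite positive limit, and the spikes stay away from the threshold. Here we determine the best possible power without these assumptions, and we find how far the underlying formula for the likelihood ratio extends.

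To describe the results, let the covariance matrix have eigenvalues $\sigma^2(1+h_i)$, where $h=(h_1,\dots,h_p)$ is any point of $(-1,\infty)^p$. The null hypothesis is $h=0$. Put $m=\min\{n,p\}$ and $c=p/n$, and let $\nu=1/2$ for real data and $\nu=1$ for complex data. Define
\begin{equation}\label{W}
\theta_i=\frac{h_i}{\sqrt c},\qquad t_k=\sum_{i=1}^p\theta_i^k,\qquad W(h)=\nu\sum_{k\ge1}\frac{t_k^2}{k}.
\end{equation}
If all $|h_i|$ are below the threshold $\sqrt c$, then $W(h)=-\nu\sum_{i,j}\ln(1-h_ih_j/c)$. Otherwise $W(h)=\infty$.

Theorem 1 of Onatski (2012) approximates the log-likelihood ratio by a linear statistic $\ell(h)$ of the sample eigenvalues, with error $O_p(1/n)$. Our Theorem 1 gives the error $O_p((1+W)^{3/2}/m)$ for sub-critical alternatives of any rank, including full rank, and allows $W$ to be almost as large as $m$. Theorem 2 bounds the supremum of the error over alternatives of rank $r$ by $O_p(r^3/m)$. It also computes the next term, which shows that both bounds are optimal. If $p/n$ stays away from one, it lets the spikes approach the threshold almost down to the critical scale $m^{-1/3}$.

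Theorem 3 assumes only that $m\to\infty$. It shows that, uniformly over all $h$, the largest power of an invariant test of size $\alpha$ is
\[
1-\Phi\left[\Phi^{-1}(1-\alpha)-\sqrt{W(h)}\right]+o(1),
\]
where $\Phi$ is the standard normal distribution function. The same formula holds for unspecified $\sigma^2$, once $h$ is normalized to sum to zero.

Several related results are known. Johnstone and Onatski (2020) treat one spike in other classical models. Perry et al (2018) and Banerjee and Ma (2018) allow non-uniform priors for a fixed number of signal directions. Cai and Ma (2013) find the minimax rate in the Frobenius norm for bounded $p/n$. Hansen et al (2026) obtain the envelope against a Gaussian orthogonal mixture of dense alternatives when $p/n$ converges. That case corresponds to keeping only the first two terms of the series in (\ref{W}). Spherical integrals of growing rank have been studied to leading exponential order by Guionnet and Ma\"{\i}da (2005), Collins and \'Sniady (2007) and Husson and Ko (2022). For one spike in the Wigner model, the critical window is analyzed by Landon (2020) and Johnstone et al (2021). We know of no earlier result that gives the likelihood ratio up to a factor $1+o(1)$, or the power envelope, for a general spectrum of unbounded rank.

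The central technical step is a recursion for the posterior means of the powers of the signal matrix. It determines the gradient of the log-likelihood ratio without an evaluation of the spherical integral. We believe that this step is new. Other ingredients are borrowed. Chebyshev polynomials diagonalize the fluctuations of the eigenvalues (Johansson, 1998, Cabanal-Duvillard, 2001), and Lambert et al (2019) use them as approximate eigenfunctions of a generator. Our derivative bounds adapt the level-$j$ inequalities (see O'Donnell, 2014). Theorem 2 starts from the Gaussian change of measure of Guionnet and Ma\"{\i}da (2005) and Onatski et al (2014). Its exponent $1/3$ is the one in the Gaussian approximation of Wishart matrices (Jiang and Li, 2015, Bubeck et al, 2016).

Section 2 introduces the likelihood ratios. Section 3 derives the recursion, and Section 4 gives a second representation that suits low-rank alternatives. Section 5 states the asymptotic results, and Section 6 lists what remains open. Proofs are collected in the Appendix.

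\section{Likelihood ratios}

The data form a $p\times n$ matrix $X$ with density proportional to $(\det\Sigma)^{-\nu n}\exp(-\nu\tr\Sigma^{-1}XX^*)$. Let $\lambda=(\lambda_1,\dots,\lambda_m)$ be the non-zero eigenvalues of $XX^*/n$, and let $\mu=\lambda/\sum_s\lambda_s$. By invariance, we consider tests based on $\lambda$ when $\sigma^2$ is specified, and tests based on $\mu$ when it is not. In either case we may take $\sigma^2=1$. The law of $\mu$ does not change when $\Sigma$ is rescaled, so in the second case we lose nothing by normalizing $\tr\Sigma=p$, that is, $t_1=0$.

Let $L(h;\lambda)$ and $L(h;\mu)$ be the likelihood ratios of $\lambda$ and $\mu$. We abbreviate the first to $L$, and also write it as $L(h;X)$. The symbol $\E$ without a subscript is expectation under the null. Let $(\mathrm dG)$ be the Haar probability measure on the orthogonal or unitary group of order $p$. Put $H_G=G\operatorname{diag}(h)G^*$ and
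\[
L_G(h;X)=\det(I+H_G)^{-\nu n}\exp\{\nu\tr H_G(I+H_G)^{-1}XX^*\}.
\]

\begin{proposition}
(i) $L(h;\lambda)=\int L_G(h;X)(\mathrm dG)$ and $L(h;\mu)=\E[L(h;\lambda)\mid\mu]$.

(ii) If $Z$ is an independent matrix with the null law and $0<s<1$, then
\[
L_G(sh;X)=\E_ZL_G(h;\sqrt sX+\sqrt{1-s}Z).
\]

(iii) Let $p>n$, and let $V$ be uniform on the $p\times n$ matrices with $V^*V=I$. Let $\tilde h$ be the spectrum of $V^*\operatorname{diag}(h)V$. Then $L=\E_V\tilde L(\tilde h)$, where $\tilde L$ is the likelihood ratio of the problem with dimension $n$ and sample size $p$, evaluated at the spectrum of $X^*X$.
\end{proposition}

We now define the approximation. Put $y=\min\{\sqrt c,1/\sqrt c\}$ and
\[
B=\frac{XX^*-(n+p)I}{\sqrt{np}},\qquad v(b)=1+y^2+yb,\qquad \F(\mathrm db)=\frac{\sqrt{4-b^2}}{2\pi v(b)}\,\mathrm db\quad(|b|\le2).
\]
Thus $\F$ is a rescaled Marchenko-Pastur law. Let $b_1,\dots,b_m$ be the eigenvalues of $B$ that correspond to $\lambda$. The other $p-m$ eigenvalues equal $b_*=-(n+p)/\sqrt{np}$. Write
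\[
\Delta(f)=\sum_{s=1}^mf(b_s)-m\int f\,\mathrm d\F,\qquad \M(f)=m\int f\,\mathrm d\F+(p-m)f(b_*),
\]
so that $\tr f(B)=\M(f)+\Delta(f)$. Define Chebyshev polynomials by $T_k(z+1/z)=z^k+z^{-k}$ and $\sum_{k\ge0}u^kU_k(b)=(1-ub+u^2)^{-1}$, with $U_{-1}=0$. Let
\[
\eta_k=\Delta(T_k)-(1/\nu-1)\mathbf 1\{k\text{ even}\},\qquad \ell(h)=\nu\sum_{k\ge1}\frac{t_k\eta_k}{k}-\frac{W(h)}2 .
\]
In all the cases below, the series converges with probability tending to one, and its sum is
\begin{equation}\label{ell}
\ell(h)=-\nu\sum_i\Delta\big(\ln(1-\theta_ib+\theta_i^2)\big)+\frac\nu2\sum_{i,j}\ln(1-\theta_i\theta_j)+\frac{1-\nu}2\sum_i\ln(1-\theta_i^2).
\end{equation}
For $\nu=1$, this is the exponent in the first formula of Theorem 1 of Onatski (2012). For $\nu=1/2$, it is the exponent found by Onatski et al (2014).

\section{A recursion for posterior means}

We write $|F|$ for the Frobenius norm of a matrix or tensor, and $|F|_\op$ for the operator norm. Further, $\|F\|_q=(\E|F|^q)^{1/q}$ and $\|F\|=\|F\|_2$. The gradient $\nabla$ is taken in the real coordinates of $X$. For complex data, let $\partial_{jt}=\partial/\partial X_{jt}$ and $\bar\partial_{jt}=\partial/\partial\bar X_{jt}$ be the Wirtinger derivatives. For real data, both symbols mean $\partial/\partial X_{jt}$. For a $p\times p$ matrix function $F(X)$, define the $p\times n$ matrices
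\[
(\A F)_{it}=p^{-1/2}\sum_j\bar\partial_{jt}F_{ij},\qquad (\B F)_{it}=n^{-1/2}\sum_j(X_{jt}-\bar\partial_{jt})F_{ij}.
\]

\begin{lemma}
Let $F$ be smooth and Hermitian, with polynomially bounded derivatives. Suppose that $F(GX)=GF(X)G^*$ for all $G$. Then there is a number $Q$ with $|Q|\le\|\nabla F\|^2$ such that
\[
\|\A F\|^2=\|F\|^2-\frac{\|\tr F\|^2}p+\frac Qp,\qquad \|\B F\|^2=\|F\|^2+\frac Qn .
\]
\end{lemma}

Put $\Theta_G=H_G/\sqrt c$, and consider the posterior means and the score
\[
\Psi_k=L^{-1}\int\Theta_G^kL_G\,(\mathrm dG),\qquad g=(\bar\partial_{jt}\ln L)_{j,t}.
\]
Each $\Psi_k$ satisfies the conditions of Lemma 1. Also, $\Psi_0=I$ and $\tr\Psi_k=t_k$. We have
\[
\bar\partial L_G=H_G(I+H_G)^{-1}XL_G,\qquad (X-\bar\partial)L_G=(I+H_G)^{-1}XL_G,
\]
and hence $\A(\Theta_G^kL_G)=\B(\Theta_G^{k+1}L_G)$. Integration over $G$ and the product rule give
\begin{equation}\label{rec}
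\A\Psi_k=\B\Psi_{k+1}-\big(p^{-1/2}\Psi_k+n^{-1/2}\Psi_{k+1}\big)g,\qquad k\ge0.
\end{equation}

The last term in (\ref{rec}) will turn out to be small. By Lemma 1, $\Psi_k$ is then determined by its known trace and by $\Psi_{k+1}$, with almost no amplification of errors. Below the threshold, $\Psi_k\to0$ geometrically, so the recursion can be solved backwards. We will build an approximate solution from the matrices
\begin{equation}\label{R}
R(u)=d_u(B)=\sum_{j\ge0}u^jR_j,\qquad d_u(b)=\frac{1+\sqrt c\,u}{1-ub+u^2}.
\end{equation}
Explicitly, $R_j=U_j(B)+\sqrt c\,U_{j-1}(B)$.

\section{Likelihood ratios as ratios of Gram densities}

For positive numbers $d_{is}$ with $i\le r$ and $s\le p$, let $Y$ be a $p\times r$ matrix with independent centered Gaussian entries such that $Y_{si}$ has variance $d_{is}$. The entries are real or circular complex, like the data. Let $f(d)$ be the density of $Y^*Y$ at $pI_r$. We write $f(1)$ when all $d_{is}=1$.

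\begin{proposition}
Suppose that $h_i=0$ for $i>r$, that $\max_i|\theta_i|<1$, and that each $R(\theta_i)$ is positive definite. Let $d_{is}$ be the value of $d_{\theta_i}$ at the $s$-th eigenvalue of $B$. Then
\[
L(h;\lambda)=\frac{f(d)}{f(1)}\exp\Big\{-\nu\sum_i\Delta\big(\ln(1-\theta_ib+\theta_i^2)\big)\Big\}.
\]
\end{proposition}

The next lemma is a local limit theorem for $Y^*Y$ whose constants do not depend on the dimensions.

\begin{lemma}
Put $M_{ij}=\sum_sd_{is}d_{js}$ and
\[
\Lambda=\min_{i,j,s}\frac{M_{ij}}{d_{is}d_{js}},\qquad \varrho=\frac{r^3}\Lambda+\sum_i\frac{(\sum_sd_{is}-p)^2}{M_{ii}}.
\]
If $\varrho$ is smaller than an absolute constant, then
\[
f(d)=\gamma_r\prod_iM_{ii}^{-1/2}\prod_{i<j}M_{ij}^{-\nu}\,\big(1+O(\varrho)\big),
\]
where $\gamma_r$ depends only on $r$ and $\nu$, and the implied constant is absolute.
\end{lemma}

\section{Asymptotic analysis}

All limits are taken as $m\to\infty$. Statements about $L$ refer to the null hypothesis. The event $\Omega=\{\max_{s\le m}|b_s|\le2+m^{-1/4}\}$ has probability tending to one (Lemma A1).

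\begin{theorem}
Fix $\omega\in(0,1)$. Suppose that
\[
\max_i|\theta_i|\le1-\omega,\qquad W(h)\le m^{1-\omega},\qquad \min_ih_i\ge-1+\omega,\qquad p\le n^{1/\omega}.
\]
Then, for $m\ge m_0$,
\[
\big\|\{\ln L(h;\lambda)-\ell(h)\}\mathbf 1_\Omega\big\|\le C\,\frac{(1+W(h))^{3/2}}m,
\]
where $m_0$ and $C$ depend only on $\omega$. If also $W(h)$ is bounded away from zero, then $\{\ln L(h;\lambda)+W(h)/2\}/\sqrt{W(h)}$ converges in distribution to $N(0,1)$.
\end{theorem}

The last two conditions are automatic when $p\le n$. There is no condition on the rank. For bounded $W$, the error is $O_p(1/m)$, as in the fixed-rank case. For $r$ equal spikes with a fixed value of $\theta_i$, we have $W\asymp r^2$, so asymptotic normality holds for $r\le m^{1/2-\omega}$.

Let $\mathcal H(r,\epsilon)$ be the set of $h$ with at most $r$ non-zero entries and $\max_i|\theta_i|\le1-\epsilon$. Put
\[
\mathcal E(r,\epsilon)=\sup_{h\in\mathcal H(r,\epsilon)}|\ln L(h;\lambda)-\ell(h)|.
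\]

\begin{theorem}
(a) If $\epsilon\in(0,1)$ is fixed and $r^3=o(m)$, then $\mathcal E(r,\epsilon)=O_p(r^3/m)$.

(b) Fix $\omega>0$. Suppose that $\ln p\asymp\ln n$, $|c-1|\ge\omega$ and $r/\epsilon\le m^{1/3-\omega}$. Then $\mathcal E(r,\epsilon)=O_p\big(m^{\delta}r^3/(m\epsilon^3)\big)$ for every $\delta>0$.

(c) Fix $u\in(0,1)$. Let $r$ of the $\theta_i$ equal $u$, and let the others be zero. If $r\to\infty$ and $r^3/m$ is smaller than a constant that depends on $u$, then
\[
\ln L(h;\lambda)-\ell(h)=\frac{\nu r^3u^3}{6(1-u^2)^3}\left[\frac4{\sqrt{np}}+u(3-u^2)\Big(\frac1n+\frac1p\Big)\right]+O\Big(\frac{r^6}{m^2}\Big)+o_p\Big(\frac{r^3}m\Big).
\]
The constant in the $O$ term is non-random and depends only on $u$.
\end{theorem}

The bracket in (c) is at least $2u/m$. Hence the exponent $3/2$ in Theorem 1 cannot be lowered. Moreover, for fixed $\epsilon$, \textit{$\mathcal E(r,\epsilon)$ converges to zero in probability if and only if $r=o(m^{1/3})$}. Parts (a) and (c) put no condition on $p/n$.

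We turn to power. Fix $\alpha\in(0,1)$. Let $\beta_\lambda(h)$ and $\beta_\mu(h)$ be the exact powers of the most powerful tests of size $\alpha$ against $h$, based on $\lambda$ and on $\mu$. Put
\[
\beta(h)=1-\Phi\left[\Phi^{-1}(1-\alpha)-\sqrt{W(h)}\right],
\]
with $\beta(h)=1$ if $W(h)=\infty$.

\begin{theorem}
Let $m\to\infty$, with no other condition on $n$ and $p$.

(a) Along any sequence of alternatives with bounded $W(h)$, we have $\ln L(h;\lambda)=\ell(h)+o_p(1)$. If also $t_1=0$, then $\ln L(h;\mu)=\ell(h)+o_p(1)$.

(b) With $h$ ranging over $(-1,\infty)^p$,
\[
\sup_h|\beta_\lambda(h)-\beta(h)|\to0\qquad\text{and}\qquad\sup_{h:\,t_1=0}|\beta_\mu(h)-\beta(h)|\to0.
\]

(c) The laws of $\lambda$ under the null and under a sequence of alternatives are mutually contiguous if and only if $\limsup W(h)<\infty$. The same holds for $\mu$, with $h$ normalized so that $t_1=0$.
\end{theorem}

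As an example, consider real data and the alternatives $|\Sigma-I|\ge a\sqrt{p/n}$, where $a>0$ is fixed. Cai and Ma (2013, Theorem 2) give a test whose smallest power over this set tends to $1-\Phi[\Phi^{-1}(1-\alpha)-a^2/2]$. Their lower bound requires $p/n$ to be bounded and matches only the rate. Take $\lfloor p/2\rfloor$ pairs of opposite $\theta_i$, all of the same size, with $t_2=a^2$. Then $W\to a^4/4$. The power of any test, averaged over the eigenvectors of $\Sigma$, is at most $\beta_\lambda(h)$. So their test is asymptotically minimax, with the exact constant, for every behavior of $p/n$.

\section{Conclusion}

The quantity $W$ governs the detection of every departure from sphericity by invariant tests, whether the departure consists of a few spikes, of many tiny ones, or of both. It determines the power envelope and the region of contiguity. Below the threshold, it also controls the accuracy of the fixed-rank formula for the likelihood ratio.

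The power envelope needs no side conditions, but the finer expansions do. For $p>n$, Theorem 1 excludes nearly singular covariance matrices and super-polynomial $p$. Theorem 2(b) loses a factor $m^\delta$, excludes $p/n\to1$, and does not enter the critical window. For unspecified $\sigma^2$, we have proved the expansion only in the region of contiguity and without a rate. We leave these refinements open.

\section{Appendix}

Below, $m$ is large. The positive constants $C$ and $\varepsilon$ may change from line to line and depend only on fixed parameters. A term $O(m^{-\infty})$ is $O(m^{-a})$ for every $a$. Put
\[
K=\lfloor\ln^2m\rfloor,\qquad\tau=1+|t_1|+t_2 .
\]
If $\max_i|\theta_i|\le\rho$ for a fixed $\rho\in(0,1)$, then $|t_k|\le C\tau\rho^k$ and $\tau^2\asymp1+W$. Conversely, $W\ge-\frac\nu2\ln(1-\max_i\theta_i^4)$, so a bound on $W$ provides such a $\rho$.

Let $\G=(4\nu)^{-1}\nabla^2-\frac12X\cdot\nabla$ be the Ornstein-Uhlenbeck generator, where $\nabla^2$ is the Laplacian in this formula only. Let $\Gamma(f_1,f_2)=(4\nu)^{-1}\nabla f_1\cdot\nabla f_2$. For real $f$, we have $\Gamma(f,f)=\nu|\bar\partial f|^2$. We use three standard Gaussian facts, whose constants do not depend on the dimension.
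\begin{itemize}
\item[(G1)] $\|f-\E f\|_q\le C_q\|\nabla f\|_q$ for $q\ge2$, and centered Lipschitz functions are sub-Gaussian.
\item[(G2)] A polynomial $P$ of degree $j$ with $\|P\|\le1$ satisfies $\E\exp(\varepsilon_j|P|^{2/j})\le C_j$.
\item[(G3)] If $f\ge0$ and $q=(1-s)/(1+s)$, then $\|\E_Zf(\sqrt sX+\sqrt{1-s}Z)\|_{-q}\ge\|f\|_q$ (Borell, 1982).
\end{itemize}

\textsc{Proof of Proposition 1.}

Randomizing the eigenvectors of $\Sigma$ does not change the law of $\lambda$. The resulting mixture has likelihood ratio $\int L_G(\mathrm dG)$, which is a function of $\lambda$. This proves (i). The transition $X\mapsto\sqrt sX+\sqrt{1-s}Z$ is reversible under the null and turns the covariance $I+H_G$ into $I+sH_G$. This proves (ii).

For (iii), write $X=\Sigma^{1/2}Z$ and $Z=V(Z^*Z)^{1/2}$, where $V$ is uniform and independent of $Z^*Z$. Put $\tilde\Sigma=V^*\Sigma V$. Then $X^*X$ has the same spectrum as $\tilde\Sigma^{1/2}Z^*Z\tilde\Sigma^{1/2}$. Given $V$, this is an $n\times n$ Wishart matrix with $p$ degrees of freedom and covariance $\tilde\Sigma$. $\square$\medskip

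\textsc{Proof of Lemma 1.}

For the scalar product $(f_1,f_2)=\E\bar f_1f_2$, the adjoints are $\partial_{jt}^\dagger=X_{jt}-\bar\partial_{jt}$ and $\bar\partial_{jt}^\dagger=\bar X_{jt}-\partial_{jt}$. Also, $[\partial_{lt},\partial_{kt}^\dagger]=\delta_{kl}$. Put
\[
Q=\sum_{i,k,l,t}(\partial_{kt}F_{il},\partial_{lt}F_{ik}).
\]
The Cauchy-Schwarz inequality gives $|Q|\le\|\nabla F\|^2$. The commutation relation gives
\[
n\|\B F\|^2=\sum_{i,k,l,t}(F_{il},\partial_{lt}\partial_{kt}^\dagger F_{ik})=n\|F\|^2+Q.
\]
Next, consider
\[
J_{lk}=\sum_t(\partial_{kt}^\dagger\partial_{lt}-\bar\partial_{lt}^\dagger\bar\partial_{kt})=\sum_t(X_{kt}\partial_{lt}-\bar X_{lt}\bar\partial_{kt}).
\]
Let $e_{lk}$ be the matrix units. Differentiating $F(GX)=GF(X)G^*$ shows that $J_{lk}F=[e_{lk},F]$ in the complex case, and $J_{lk}F=[e_{lk}-e_{kl},F]$ in the real case. In the real case $F$ is symmetric, so in both cases $\sum_kJ_{lk}F_{ik}=\delta_{il}\tr F-pF_{il}$. Therefore
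\[
p\|\A F\|^2=\sum_{i,k,l,t}(F_{il},\bar\partial_{lt}^\dagger\bar\partial_{kt}F_{ik})=Q-\sum_{i,k,l}(F_{il},J_{lk}F_{ik})=Q+p\|F\|^2-\|\tr F\|^2.\quad\square
\]

\textsc{Proof of Proposition 2.}

We first record some integrals. Write $x=\sqrt c\,u$, and suppose that $|u|<1$ and $x>-1$. The measure $v\F$ is the semicircle law, for which the $U_k$ are orthonormal. Since $1/v=\sum_k(-y)^kU_k$, we have $\int U_k\,\mathrm d\F=(-y)^k$. (The case $y=1$ follows by continuity.) Hence $\int d_u\,\mathrm d\F=(1+x)/(1+yu)$. If $p>n$, we also have $d_u(b_*)=1/(1+yu)$. In all cases, $\M(d_u)=p$. Now use the identities
\begin{align*}
(u-u')(1-uu')d_ud_{u'}&=u(1+\sqrt c\,u')d_u-u'(1+x)d_{u'},\\
(1+x)\,u\,\partial_ud_u&=(1-u^2)d_u^2-d_u .
\end{align*}
Apply $\M$ to the first. Apply it to the second after multiplying by $d_u^{-1}$, $d_u$ and $d_u^2$. This gives
\begin{gather}
\M(d_u)=p,\qquad\M(d_ud_{u'})=\frac p{1-uu'},\qquad\M(\ln d_u)=n\ln(1+x)-nx,\label{M2}\\
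\M(d_u^3)=p\,\frac{1+xu^2}{(1-u^2)^3},\qquad\M(d_u^4)=p\,\frac{2(1+xu^2)^2-(1-u^2)(1-x^2u^2)}{(1-u^2)^5}.\label{M4}
\end{gather}

Work in an eigenbasis of $B$. A standard Gaussian $Y$, conditioned on $Y^*Y=pI$, has the law of $\sqrt p$ times the first $r$ columns $G_1,\dots,G_r$ of a Haar matrix. Thus
\[
\frac{f(d)}{f(1)}=\int\prod_{i\le r}\det R(\theta_i)^{-\nu}\exp\big\{-\nu p\,G_i^*(R(\theta_i)^{-1}-I)G_i\big\}(\mathrm dG).
\]
By (\ref{R}), $p(R(\theta_i)^{-1}-I)=nh_iI-\frac{h_i}{1+h_i}XX^*$. So the right side equals
\[
L\prod_i\big\{(1+h_i)^ne^{-nh_i}/\det R(\theta_i)\big\}^\nu .
\]
Finally, use $\ln\det R(\theta_i)=\M(\ln d_{\theta_i})+\Delta(\ln d_{\theta_i})$ and (\ref{M2}). $\square$\medskip

\textsc{Proof of Lemma 2.}

Let $A$ range over the $r\times r$ Hermitian matrices, real or complex. Put $D_s=\operatorname{diag}(d_{1s},\dots,d_{rs})$ and $A_s=D_s^{1/2}AD_s^{1/2}$. By Fourier inversion, $f(d)$ is a constant multiple of
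\[
\int e^{-\mathrm i\nu p\tr A}\prod_s\det(I-\mathrm iA_s)^{-\nu}\,\mathrm dA=\int e^{-\nu S/2+\mathcal R+\mathrm i\mathcal I}\,\mathrm dA,
\]
where $S=\sum_s|A_s|^2=\sum_{i,j}M_{ij}|A_{ij}|^2$ and
\begin{align*}
\mathcal R&=\frac\nu2\sum_s\tr\{A_s^2-\ln(I+A_s^2)\},\\
\mathcal I&=\nu\sum_s\tr(\arctan A_s-A_s)+\nu\sum_iA_{ii}\Big(\sum_sd_{is}-p\Big).
\end{align*}
Integrability follows from (\ref{tail}) below. Let $\mathbb E$ and $\mathbb P$ refer to the Gaussian density proportional to $e^{-\nu S/2}$. Its normalizing constant gives the product in the lemma, and the remaining factor is $\mathbb Ee^{\mathcal R}\cos\mathcal I$. We will prove that, for fixed $q\ge2$,
\begin{equation}\label{second}
(\mathbb E\mathcal R^q)^{1/q}+(\mathbb E|\mathcal I|^q)^{2/q}\le C_q\varrho,\qquad\mathbb Ee^{\mathcal R}\cos\mathcal I=1+\mathbb E\mathcal R-\tfrac12\mathbb E\mathcal I^2+O(\varrho^2).
\end{equation}

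Put $F=\sum_s\tr A_s^4$, so that $0\le\mathcal R\le F$. The entries of $A_s$ have variances at most $Cw_{sij}$, where $w_{sij}=d_{is}d_{js}/M_{ij}$. These weights satisfy $w_{sij}\le1/\Lambda$ and $\sum_sw_{sij}=1$. Wick's formula gives
\[
\mathbb EF\le C\sum_{s,i,j,k}w_{sij}w_{sjk}\le Cr^3/\Lambda .
\]
Since $|A_s|^2\le S/\Lambda$, the norm $(\Lambda F)^{1/4}$ is at most $\sqrt S$. By (G1), the positive part $\zeta$ of its deviation from its mean is sub-Gaussian. We have $\zeta\le\sqrt S$ and $F\le C(r^3+\zeta^4)/\Lambda$. This bounds the moments of $\mathcal R$. On the set $\{S\le\delta\Lambda\}$, it also gives $\mathcal R\le C+C\delta\zeta^2$. Hence $\mathbb E[e^{2\mathcal R};S\le\delta\Lambda]\le C$ for a small absolute $\delta$.

The function $\mathcal I$ is odd. The derivative of its first sum in a direction $A'$ is $-\nu\sum_s\tr\{A_s^2(I+A_s^2)^{-1}A_s'\}$, which is at most $\sqrt{F\,S(A')}$ in absolute value. Its second sum is Gaussian with variance at most $C\varrho$. So (G1) gives the first part of (\ref{second}).

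By concavity of the logarithm and $|A_s|^2\le S/\Lambda$,
\begin{equation}\label{tail}
e^{-\nu S/2+\mathcal R}\le\prod_s(1+|A_s|^2)^{-\nu/2}\le(1+S/\Lambda)^{-\nu\Lambda/2}.
\end{equation}
The real dimension of $A$ is at most $r^2\le\varrho\Lambda$. Hence the integral of $(1+S/\Lambda)^{-\nu\Lambda/4}$, a beta integral, is at most $C^{r^2}$ times that of $e^{-\nu S/2}$. Therefore
\[
\mathbb P(S>\delta\Lambda)\le\mathbb E[e^{\mathcal R};S>\delta\Lambda]\le C^{r^2}(1+\delta)^{-\nu\Lambda/4}\le e^{-\varepsilon\Lambda}.
\]
On $\{S\le\delta\Lambda\}$, use $|e^{\mathcal R}\cos\mathcal I-1-\mathcal R+\mathcal I^2/2|\le Ce^{\mathcal R}(\mathcal R+\mathcal I^2)^2$. The Cauchy-Schwarz inequality on each of the two sets now gives the second part of (\ref{second}). $\square$\medskip

The proofs of the theorems need three more lemmas.\medskip

\textbf{Lemma A1.} \textit{(a) $\Pr(\Omega)\to1$. For fixed $q$ and $1\le k,l\le K$,}
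\begin{gather*}
\Big\|\max_{s\le m}|U_k(b_s)|\Big\|_q+\|\eta_k\|_q\le C_qk^2,\qquad|\E\eta_k|\le Ck^C/m,\\
\|\Gamma(\eta_k,\eta_l)-\delta_{kl}k^2/\nu\|_q\le C_q(kl)^C/m .
\end{gather*}
\textit{For fixed $\rho<1$, we have $\sum_{k>K}\rho^k|\eta_k|=O(m^{-\infty})$ on $\Omega$, and $\sum_k\rho^k|\eta_k|=O_p(1)$.}

\textit{(b) The $\eta_k$ converge jointly to independent $N(0,k/\nu)$ variables.}

\textit{(c) For fixed $k\ge2$, $\|\eta_k-\E[\eta_k\mid\mu]\|\to0$.}\medskip

\textsc{Proof:} Put $N=\max\{n,p\}$. The singular values of $X$ have the law of those of an $m\times m$ bidiagonal matrix with independent entries (Dumitriu and Edelman, 2002). Its $i$-th diagonal entry is $\chi_{2\nu(N-i+1)}/\sqrt{2\nu}$, and its $i$-th subdiagonal entry is $\chi_{2\nu(m-i)}/\sqrt{2\nu}$. Let $\zeta$ be one plus the largest deviation of these entries from $\sqrt{N-i+1}$ and $\sqrt{m-i}$. Then $\Pr(\zeta>t)\le Cme^{-\varepsilon t^2}$. As in Silverstein (1985), Gershgorin's theorem places all $n\lambda_s$ within $C(\zeta\sqrt N+\zeta^2)$ of $[(\sqrt N-\sqrt m)^2,(\sqrt N+\sqrt m)^2]$. Thus
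\[
e_0:=(\max_s|b_s|-2)_+\le C(\zeta/\sqrt m+\zeta^2/m).
\]
So $\Pr(\Omega)\to1$, and $\E\exp(qK\sqrt{e_0})\le C_q$. The bounds $|U_k(b_s)|\le(k+1)e^{k\sqrt{e_0}}$ and $|T_k(b_s)|\le2e^{k\sqrt{e_0}}$ give the claims about $U_k$ and about the sum over $k>K$.

On symmetric functions of $b_1,\dots,b_m$, we have $\Gamma(f_1,f_2)=(\nu m)^{-1}\sum_sv(b_s)\,\partial_sf_1\,\partial_sf_2$, and $\G$ is the Laguerre operator
\[
\G=\sum_s\Big\{\frac{v(b_s)}{\nu m}\partial_s^2+\Big(\frac1m\sum_{s'\ne s}\frac{v(b_s)+v(b_{s'})}{b_s-b_{s'}}-b_s-y\Big)\partial_s\Big\}.
\]
Write $f[b,b']$ for a divided difference. For a polynomial $f$, symmetrization gives
\[
\G\sum_sf(b_s)=\frac1m\sum_{s,s'}(vf')[b_s,b_{s'}]-\sum_s(b_s+2y)f'(b_s)+\frac{1/\nu-1}m\sum_s(vf'')(b_s).
\]
Take $f=T_k$ and substitute $\sum_s\delta_{b_s}=m\F+\Delta$. We have $T_k'=kU_{k-1}$, $2U_{k-2}-bU_{k-1}=-T_k$ and
\[
\int(vT_k')[b,b']\,\F(\mathrm db')=k(U_{k-2}+yU_{k-1})(b),\qquad\int vT_k''\,\mathrm d\F=k\mathbf 1\{k\text{ even}\}.
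\]
The terms proportional to $m$ cancel, because $\int(U_k+yU_{k-1})\,\mathrm d\F=0$. We obtain
\begin{equation}\label{gen}
\G\eta_k=-k\eta_k+\frac{e_k}m,\qquad\Gamma(\eta_k,\eta_l)=\frac{k^2}\nu\delta_{kl}+\frac{\Delta(vT_k'T_l')}{\nu m},
\end{equation}
where $e_k=(\Delta\otimes\Delta)\big((vT_k')[b,b']\big)+(1/\nu-1)\Delta(vT_k'')$.

The polynomials in $e_k$ have degree less than $k$ and are bounded by $Ck^4$ on $[-2,2]$. The same bound holds for their Chebyshev coefficients. Hence $|e_k|\le Ck^4(k+\sum_{j<k}|\eta_j|)^2$. Now let $k\le2K$. The bound on $U_{k-1}$ and (G1) give $\|\eta_k-\E\eta_k\|_q\le C_qk^2$. If $|\E\eta_j|\le1$ for all $j<k$, then $\E\G\eta_k=0$ gives $|\E\eta_k|\le Ck^9/m\le1$. By induction, this holds for all $k\le2K$. Expanding $vT_k'T_l'$ in Chebyshev polynomials completes the proof of (a).

For a monomial $P$ in the $\eta_k$, the equation $\E\G P=0$ and (\ref{gen}) give
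\[
\sum_k\E\big[k^2\nu^{-1}\partial_k^2P-k\eta_k\partial_kP\big]\to0 .
\]
This is the recursion for Gaussian moments, and (b) follows.

The variable $z=\tr XX^*$ is independent of $\mu$ and has a gamma law with shape $\nu np$. The inequality of Brascamp and Lieb (1976) gives $\operatorname{Var}f(z)\le\E(zf'(z))^2/(\nu np-1)$. For $k\ge2$ and fixed $\mu$, we have $z\partial_z\eta_k=\Delta(vT_k')/y$. Since $y^2np=m^2$, (c) follows. $\square$\medskip

In the setting of Proposition 1(iii), let $\tilde\theta$, $\tilde t_k$ and $\tilde\tau$ refer to $\tilde h$ and the problem with dimension $n$. Thus $\tilde\theta$ is the spectrum of $(p/n)V^*\Theta V$, where $\Theta=\operatorname{diag}(\theta)$.\medskip

\textbf{Lemma A2.} \textit{Fix $\rho<1$ and $\omega>0$. Suppose that $\max_i|\theta_i|\le\rho$ and $\tau^2=O(m^{1-\omega})$.}

\textit{(a) If $p\le n$, then $\E L^2\le e^{C\tau^2}$.}

\textit{(b) If $p>n$, then $\max_i|\tilde\theta_i|\le(1+\rho)/2$ and $\tilde\tau\le C\tau$ with probability at least $1-e^{-\varepsilon n}$. Consequently $L=L'+L''$ with $L',L''\ge0$, $\E L'^2\le e^{C\tau^2}$ and $\E L''\le e^{-\varepsilon n}$. If $\tau$ is bounded, then $\tilde t_k-t_k\to0$ in probability for each $k$.}\medskip

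\textsc{Proof:} Let $\phi_\kappa$ be the Jack polynomials with parameter $1/\nu$, indexed by partitions $\kappa$ and normalized so that
\begin{equation}\label{cauchy}
\sum_\kappa\phi_\kappa(u)\phi_\kappa(u')=\prod_{i,j}(1-u_iu_j')^{-\nu}=\exp\Big\{\nu\sum_{k\ge1}\frac1k\sum_iu_i^k\sum_ju_j'^k\Big\}.
\end{equation}
A matrix argument stands for its spectrum. We use the following facts (Macdonald, 1995, Chapter VI, \S10, and Gross and Richards, 1987). The $\phi_\kappa$ form a basis of the symmetric functions. Each is homogeneous of degree $|\kappa|$, has real coefficients, and contains only monomials dominated by $\kappa$. For $\kappa$ with at most $p$ rows,
\begin{gather*}
\int\phi_\kappa(AGA'G^*)(\mathrm dG)=\frac{\phi_\kappa(A)\phi_\kappa(A')}{\phi_\kappa(I_p)},\qquad\frac{\phi_\kappa(I_n)}{\phi_\kappa(I_p)}=\frac{\pi_\kappa}{c^{|\kappa|}},\\
\pi_\kappa=\prod_{(i,j)\in\kappa}\frac{1+\{(j-1)/\nu-i+1\}/n}{1+\{(j-1)/\nu-i+1\}/p}.
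\end{gather*}

(a) Here $\max_i|h_i|<1$. A Gaussian integration and (\ref{cauchy}) give
\[
\E L^2=\int\det(I-H_IH_G)^{-\nu n}(\mathrm dG)=\sum_\kappa\pi_\kappa\phi_\kappa(\theta)^2 .
\]
Split $\theta$ into the vector $\theta'$ of the $r$ entries larger than $\rho/3$ in absolute value, and the rest $\theta''$. Then $r\le Ct_2=o(p)$.

A box in row $i$ contributes at most $p/(p-i+1)$ to $\pi_\kappa$. For $i\le r$, this is at most $e^{2r/p}$. These bounds increase with $i$. So their geometric mean over the part of a column below row $r$ is at most $p/((p-r)!)^{1/(p-r)}\le4$. Hence $\pi_\kappa\le e^{2r|\kappa|/p}4^{j(\kappa)}$, where $j(\kappa)$ counts the boxes below row $r$.

Let $\phi_{\kappa,j}$ be the part of $\phi_\kappa(\theta',\theta'')$ of degree $j$ in $\theta''$. By dominance, it vanishes for $j<j(\kappa)$. The Cauchy-Schwarz inequality and Parseval's identity give
\[
\E L^2\le2\sum_{\kappa,j}e^{2r|\kappa|/p}8^j\phi_{\kappa,j}^2\le2\max_{|z|=3}\sum_\kappa\big|\phi_\kappa(e^{r/p}\theta',e^{r/p}z\theta'')\big|^2 .
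\]
The entries of the last argument are at most $(1+\rho)/2$ in absolute value. Its sum, and the sum of its squared moduli, are $O(\tau)$. So (\ref{cauchy}) proves (a).

(b) The averaging formula gives $\E_V\phi_\kappa(\tilde\theta)=\pi_\kappa\phi_\kappa(\theta)$, and $\pi_\kappa=1+O(1/n)$ for fixed $\kappa$. Hence $\E_V\tilde t_1=t_1$ and $\E_V\tilde t_2\le t_2+C\tau^2/n$. For bounded $\tau$, the same formula shows that $\E_V\tilde t_k-t_k$ and $\E_V\tilde t_k^2-t_k^2$ tend to zero. This proves the last claim.

In the rest of this proof, moments refer to $V$. Let $V$ have $j<p$ columns. The logarithmic Sobolev inequality on $SO(p)$ or $SU(p)$ (Meckes, 2019, Chapter 5) implies $\|f-\E_Vf\|_q\le C\sqrt{q/p}\,\|\nabla f\|_q$ for all $q\ge2$ (Aida and Stroock, 1994). In particular,
\[
\|\Theta V\|_q\le\sqrt{j/p}\,|\Theta|+C\sqrt{q/p}\,|\Theta|_\op .
\]
If $f$ is the trace or the Frobenius norm of $(p/n)V^*\Theta V$, then $|\nabla f|\le2(p/n)|\Theta V|$. Therefore
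\begin{equation}\label{stiefel}
\|f-\E_Vf\|_q\le C\big(\sqrt{qj}\,|\Theta|+q|\Theta|_\op\big)/n .
\end{equation}
Taking $j=q=n$ shows that $\tilde\tau\le C\tau$ with probability at least $1-2e^{-n}$.

Fix a small $\delta$. Write $\Theta=\Theta'+\Theta''$, where $\Theta'$ contains the $r\le t_2/\delta^2=o(n)$ entries larger than $\delta$ in absolute value. Apply (\ref{stiefel}) to $\Theta''$ and the single column $Vx$, with $q=6n$, for each $x$ in a $1/4$-net of the unit sphere with at most $9^{2n}$ points. The mean is $\tr\Theta''/n=o(1)$. Hence $(p/n)|V^*\Theta''V|_\op\le C\delta$ with probability at least $1-e^{-n}$, with an absolute $C$.

Let $V_1$ consist of the $r$ rows of $V$ selected by $\Theta'$. For a unit vector $x$, the function $|V_1^*x|$ is 1-Lipschitz and has mean at most $\sqrt{n/p}$. So it exceeds $(1+\delta)\sqrt{n/p}$ with probability at most $e^{-\varepsilon n}$. A $\delta$-net with at most $(3/\delta)^{2r}$ points gives $(p/n)|V_1|_\op^2\le1+C\delta$, outside an event of exponentially small probability. Thus $\max_i|\tilde\theta_i|\le\rho+C\delta$.

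Finally, split the average in Proposition 1(iii) according to whether the two bounds hold. Apply (a) and Jensen's inequality to the first part. $\square$\medskip

\textbf{Lemma A3.} \textit{Under the conditions of Theorem 1, for fixed $j$ and $q$ and all $k\ge1$,}
\[
\|g\|_q\le C_q\tau,\qquad\|\nabla^j\Psi_k\|\le C_j\,p\,\tau^j,
\]
\textit{where $\nabla^j$ is the tensor of all derivatives of order $j$.}\medskip

\textsc{Proof:} Put $s=(1-\omega)/(1-\omega/2)$, $X^+=\sqrt sX+\sqrt{1-s}Z$ and $L^+=L(h/s;X^+)$. By Proposition 1(ii), $w=L^+/L$ satisfies $\E_Zw=1$. Let $\mathbb Q$ be the law of $(X,Z)$ with density $w$. Under $\mathbb Q$, the matrix $X$ has the null law, and $X^+$ has the mixture law for $h/s$. We first show that, for fixed $l$,
\begin{equation}\label{entropy}
\E\big[w(1+\ln_+w)^l\big]\le C_l\tau^{2l}.
\end{equation}

Lemma A2 applies to $h/s$, and gives $L^+=L'+L''$, where $L''=0$ if $p\le n$. By the Paley-Zygmund inequality, $\Pr(L^+\ge1/4)\ge e^{-C\tau^2}$. Then (G3) gives $\E L^{-\varepsilon}\le e^{C\tau^2}$. For $t\ge0$,
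\begin{align*}
\mathbb Q(\ln w>4t)&\le\Pr(L<e^{-t})+e^t\,\E[L^+;L^+>e^{3t}]\\
&\le e^{C\tau^2-\varepsilon t}+4e^{C\tau^2-2t}+2e^t\,\E L''.
\end{align*}
This proves (\ref{entropy}) if $p\le n$.

If $p>n$, the same bound controls the contribution of $\{\ln w\le\varepsilon n\}$, and shows that the complement has $\mathbb Q$-probability $O(e^{-\varepsilon'n})$ for some $\varepsilon'>0$. Since $h_i/s\ge-1+\omega/2$,
\[
\ln w\le\max_G\ln\frac{L_G(h/s;X^+)}{L_G(h;X)}\le C(|X|^2+|X^+|^2+np).
\]
Each fixed moment of the right side under $\mathbb Q$ is polynomial in $n$. The Cauchy-Schwarz inequality completes the proof of (\ref{entropy}).

Let $f$ be $L$, or the real or imaginary part of an entry of $L\Psi_k$. By Proposition 1(ii), $f(X)=\E_Zf^+(X^+)$ for a function with $|f^+(X^+)|\le L^+$. Differentiating the Gaussian kernel, we find $|\nabla^jf|=C_j|\E_Z[f^+(X^+)P(Z)]|$ for a polynomial $P$ of degree $j$ with $\|P\|\le1$. Here $P$ is a contraction of the $j$-th Hermite tensor, and it may depend on $X$. According to whether $\varepsilon_j|P|^{2/j}/2\le\ln w$ or not,
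\[
w|P|\le C_jw(\ln_+w)^{j/2}+|P|\exp(\varepsilon_j|P|^{2/j}/2).
\]
By (G2), $|\nabla^jf|/L\le C_j\E_Z[w(1+\ln_+w)^{j/2}]$. Jensen's inequality and (\ref{entropy}) give $\|L^{-1}\nabla^jf\|_q\le C_{j,q}\tau^j$. The case $f=L$, $j=1$ is the bound on $g$. The quotient rule and H\"older's inequality give $\|\nabla^j(f/L)\|\le C_j\tau^j$. Now sum over the $p^2$ entries. $\square$\medskip

\textsc{Proof of Theorem 1.}

Put $\rho=1-\omega$ and $\ell_K=\nu\sum_{k\le K}t_k\eta_k/k-W/2$. By Lemma A1, it suffices to prove $\|\ln L-\ell_K\|\le C\tau^3/m$. Note that $p\le m^{1/\omega}$ and $\tau^2\le Cm^{1-\omega}$.

\textit{Step 1. An approximate solution.} By (\ref{M2}), $\tr R_j=\Delta(U_j+\sqrt c\,U_{j-1})$ for $j\ge1$. If $p>n$, the eigenvalue of $R_j$ that corresponds to $b_*$ is $(-y)^j$. Also, $1+\sqrt c\le2\sqrt{p/m}$. Lemma A1 therefore gives
\begin{equation}\label{Rj}
\big\||R_j|_\op\big\|_q+\|\tr R_j\|_q\le C_qj^C\sqrt{p/m},\qquad1\le j\le K.
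\end{equation}
For a resolvent $F=(z-XX^*)^{-1}$, differentiation gives $\sqrt p\,\A F=\{\tr F+(1/\nu-1)F\}FX$. For small $u$ and $x=\sqrt c\,u$, the matrix $R=R(u)$ is $p(1+x)/x$ times a resolvent. Put $\Xi=\{\tr R-p+(1/\nu-1)R\}/p$. Then
\[
\sqrt p\,\A R=\frac x{1+x}(I+\Xi)RX,\qquad\sqrt n\,\B R=(I-x\Xi)\frac{RX}{1+x},\qquad\A R-u\B R=\frac u{\sqrt n}\,\Xi RX.
\]
By (\ref{Rj}), the operator norm of the $j$-th Taylor coefficient of $\Xi$ is $O((j+1)^C/\sqrt{pm})$ in every $L^q$. Also, $R/(1+x)=\sum_ju^jU_j(B)$ and $\|X\|_q\le C_q\sqrt{np}$. Comparing coefficients, we obtain for $1\le j\le K$
\begin{equation}\label{shift}
\|\A R_j-\B R_{j-1}\|+\|\B R_{j-1}-n^{-1/2}U_{j-1}(B)X\|\le Cj^C\sqrt p/m .
\end{equation}
For $1\le k\le K+1$, define
\[
\hat\Psi_k=\frac1p\sum_{j=0}^{K-k}t_{k+j}R_j,\qquad\chi_k=\Psi_k-\hat\Psi_k .
\]
Recall that $R_0=I$, $\A I=0$ and $\tr\Psi_k=t_k$. For $k\le K$, (\ref{Rj}) and (\ref{shift}) give
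\begin{equation}\label{approx}
\|\A\hat\Psi_k-\B\hat\Psi_{k+1}\|+\frac{\|\tr\chi_k\|}{\sqrt p}\le\frac{C\rho^k\tau}{m\sqrt p},\qquad\big\||\hat\Psi_k|_\op\big\|_4\le\frac{C\rho^k\tau}{\sqrt{pm}}.
\end{equation}

\textit{Step 2. Stability.} Put $D=m^{1-\omega/2}$. Let $\chi_{k,l}$ be the component of $\chi_k$ of degree $l$ in the Hermite expansion in $X$. The polynomial $\hat\Psi_k$ has degree at most $2K<D$. So for $l>D$, these are the components of $\Psi_k$. For every fixed $j$, Lemma A3 gives
\[
\sum_{l>D}l\|\chi_{k,l}\|^2\le C_jD^{1-j}\|\nabla^j\Psi_k\|^2\le C_jp^2D(\tau^2/D)^j .
\]
Hence $\|\nabla\chi_k\|^2\le2D\|\chi_k\|^2+O(m^{-\infty})$. Lemma 1 yields
\begin{align*}
(1-2m^{-\omega/2})\|\chi_k\|^2&\le\|\A\chi_k\|^2+\|\tr\chi_k\|^2/p+O(m^{-\infty}),\\
\|\B\chi_k\|^2&\le(1+2m^{-\omega/2})\|\chi_k\|^2+O(m^{-\infty}).
\end{align*}
By Lemma A3, $|g|>m^{1/2-\omega/4}$ has probability $O(m^{-\infty})$. The fixed moments of $\chi_k$ and $g$ are polynomial in $m$. Together with (\ref{approx}), this gives
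\begin{equation}\label{nonlin}
\|\Psi_kg\|\le\frac{C\rho^k\tau^2}{\sqrt{pm}}+m^{1/2-\omega/4}\|\chi_k\|+O(m^{-\infty}).
\end{equation}
Subtract the approximate solution from (\ref{rec}), and use these estimates. For $1\le k\le K$, we get
\[
\|\chi_k\|\le(1+Cm^{-\omega/4})\|\chi_{k+1}\|+\frac{C\rho^k\tau^2}{m\sqrt p}+O(m^{-\infty}).
\]
At the end point, $\|\chi_{K+1}\|=\|\Psi_{K+1}\|\le\sqrt p\,\rho^K=O(m^{-\infty})$. Since $Km^{-\omega/4}\to0$, iteration gives $\|\chi_1\|\le C\tau^2/(m\sqrt p)$.

\textit{Step 3. The gradient.} For $k=0$, equation (\ref{rec}) reads $g=\sqrt p\,\B\Psi_1-\sqrt c\,\Psi_1g$. Step 2 and (\ref{nonlin}) bound both $\|\sqrt p\,\B\chi_1\|$ and $\|\sqrt c\,\Psi_1g\|$ by $C\tau^2/m$. Direct differentiation gives
\[
\bar\partial\ell_K=(np)^{-1/2}\sum_{j\le K}t_jU_{j-1}(B)X.
\]
By (\ref{shift}), this is within $C\tau/m$ of $\sqrt p\,\B\hat\Psi_1$ in norm. Thus
\begin{equation}\label{grad}
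\|\bar\partial(\ln L-\ell_K)\|\le C\tau^2/m .
\end{equation}
By (G1), the standard deviation of $\ln L-\ell_K$ is at most $C\tau^2/m$.

\textit{Step 4. The mean.} For $0<u\le1$, write $L_u=L(uh;\lambda)$. Proposition 1(ii) gives $u\partial_uL_u=-\G L_u$. Hence $u\partial_u\E\ln L_u=-\E\Gamma(\ln L_u,\ln L_u)$. The alternative $uh$ satisfies the conditions of the theorem. By Lemma A1,
\[
\E\Gamma(\ell_K(uh),\ell_K(uh))=\nu\sum_{k\le K}u^{2k}t_k^2+O(u^2\tau^2/m),
\]
and in particular $\|\bar\partial\ell_K(uh)\|\le Cu\tau$. So (\ref{grad}) gives
\[
u\,\partial_u\E\ln L_u=-\nu\sum_{k\le K}u^{2k}t_k^2+O\Big(\frac{u\tau^3}m+\frac{\tau^4}{m^2}\Big).
\]
At $u=1/p$, Jensen's inequality gives
\[
0\le-\E\ln L_u\le-\E\ln L_G(uh;X)\le Cn\sum_i(uh_i)^2\le C\tau/m .
\]
Integrate from $1/p$ to $1$, and use $\tau\ln p=o(m)$. The result is $\E\ln L=-W/2+O(\tau^3/m)$. Lemma A1 gives $\E\ell_K=-W/2+O(\tau/m)$. This proves the bound.

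If $W$ is bounded away from zero, the error is $o_p(\sqrt W)$, and $|t_k|/\sqrt W\le C\rho^k$. Asymptotic normality then follows from Lemma A1. $\square$\medskip

\textsc{Proof of Theorem 2.}

Write $d_i=d_{\theta_i}$, so that $M_{ij}=\M(d_id_j)+\Delta(d_id_j)$ and $\sum_sd_{is}-p=\Delta(d_i)$. Apply Lemma 2 to $f(d)$ and to $f(1)$. For the latter, $\Lambda=p$. Proposition 2, (\ref{ell}) and (\ref{M2}) give
\begin{equation}\label{err}
|\ln L-\ell|\le C\Big(\varrho+\frac{r^3}p+\sum_{i,j\le r}\frac{|\Delta(d_id_j)|}{\M(d_id_j)}\Big),
\end{equation}
provided that the right side is small and the $d_{is}$ are positive.

(a) On $\Omega$, we have $0<d_{is}\le C\sqrt{p/m}$. Fix $\rho\in(1-\epsilon,1)$, and put $\zeta=\sum_k\rho^k|\Delta(T_k)|$. By Lemma A1, $\zeta=O_p(1)$. Expansion in Chebyshev polynomials gives
\[
|\Delta(d_i)|\le C\zeta\sqrt{p/m},\qquad|\Delta(d_id_j)|\le C\zeta p/m
\]
for all $h\in\mathcal H(r,\epsilon)$ at once. With probability tending to one, therefore, $M_{ij}\asymp p$, $\Lambda\ge m/C$ and $\varrho\le C(r^3+r\zeta^2)/m$. Now apply (\ref{err}).

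(b) Let $\gamma_s$ be defined by $m\F([\gamma_s,2])=s$, and order the $b_s$ decreasingly. Under our conditions on $n$ and $p$, Bloemendal et al (2014, Theorem 2.10) show that, for every $\delta>0$, with probability tending to one,
\[
|b_s-\gamma_s|\le m^{\delta-2/3}\min\{s,m+1-s\}^{-1/3}\qquad\text{for all }s\le m.
\]
The density of $\F$ is comparable to $\sqrt{4-b^2}$. Hence, for every $\delta\in(0,\omega)$, with probability tending to one, all $b_s$ lie in $J=[-2-m^{\delta-2/3},2+m^{\delta-2/3}]$, and the distribution function of $\Delta$ is bounded by $m^\delta$.

Put $\epsilon_i=1-|\theta_i|$. On $J$, we have $1-\theta_ib+\theta_i^2\ge\epsilon_i^2/2$. If $\theta_i\theta_j\ge0$, then $\M(d_id_j)\ge p/(\epsilon_i+\epsilon_j)$. If $\theta_i\theta_j<0$, then $\M(d_id_j)\ge p/2$, and at each point one of the two denominators is at least one. If $p>n$, then also $0<d_i(b_*)\le1/\epsilon$. So at all the relevant points
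\[
0<d_id_j\le C\M(d_id_j)/(m\epsilon^3).
\]
Each of $d_i$ and $d_id_j$ has at most two monotone pieces on $J$. Integration by parts bounds its $\Delta$-integral by $Cm^\delta$ times its maximum. Hence $\Lambda\ge m\epsilon^3/C$, and the right side of (\ref{err}) is at most $Cm^{2\delta}r^3/(m\epsilon^3)$.

(c) Now $d_{is}=d_s$ does not depend on $i$. Put $M_j=\sum_sd_s^j$. As in (a), $M_j=\M(d_u^j)+O_p((p/m)^{j/2})$. In the proof of Lemma 2, we have $A_s=d_sA$, and $A$ has density proportional to $\exp(-\nu M_2\tr A^2/2)$. As $r\to\infty$, Wick's formula gives
\[
\mathbb E\tr A^4\sim2r^3/M_2^2,\qquad\mathbb E(\tr A^3)^2\sim12r^3/(\nu M_2^3).
\]
Replacing $\mathcal R$ by $\nu M_4\tr A^4/4$ changes its mean by $O(r^4/m^2)$. Replacing $\mathcal I$ by $-\nu M_3\tr A^3/3$ changes it by $O(r^{7/2}/m^{3/2})+O_p(\sqrt{r/m})$ in $L^2(\mathbb P)$. Therefore (\ref{second}) gives
\[
\ln\mathbb Ee^{\mathcal R}\cos\mathcal I=\nu r^3\Big(\frac{M_4}{2M_2^2}-\frac{2M_3^2}{3M_2^3}\Big)+O\Big(\frac{r^6}{m^2}\Big)+o_p\Big(\frac{r^3}m\Big).
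\]
For $f(1)$, the expression in parentheses is $-1/(6p)$. By (\ref{M2}) and (\ref{M4}), the difference between the two expressions is, up to $O_p(m^{-2})$,
\[
\frac{2(1+xu^2)^2-3(1-u^2)(1-x^2u^2)+(1-u^2)^3}{6p(1-u^2)^3}=\frac{u^2\{4x+(3-u^2)(x^2+u^2)\}}{6p(1-u^2)^3},
\]
where $x=u\sqrt{p/n}$. The factors $M_{ij}$ contribute a further error $O_p(r^2/m)$. This proves (c). $\square$\medskip

\textsc{Proof of Theorem 3.}

(a) Passing to subsequences, we may assume that every $t_k$ converges, and that either always $p\le n$ or always $p>n$. Then $W$ has a limit $W_\infty$. By Lemma A1, $\ell(h)$ converges in distribution to $N(-W_\infty/2,W_\infty)$.

We use the following observation. Let $Y\ge0$ have mean one, and let $Y=e^{\ell(h)}+o_p(1)$. The limit law of $Y$ has mean one, so $Y$ is uniformly integrable. If $Y$ also differs by $o_p(1)$ from a variable that is measurable with respect to a $\sigma$-field $\mathcal S$, then truncating that variable shows that $\E|Y-\E[Y\mid\mathcal S]|\to0$.

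For $p\le n$, the claim about $\lambda$ follows from Theorem 1. For $p>n$, apply Theorem 1 conditionally on $V$, with $n$ and $p$ interchanged. The $\eta_k$ are the same in the two problems. Lemmas A1 and A2(b) give $\tilde L(\tilde h)=e^{\ell(h)}+o_p(1)$ under the joint law of $X$ and $V$. The observation, with $\mathcal S$ generated by $X$, and Proposition 1(iii) give the claim.

If $t_1=0$, Lemma A1 shows that $\ell(h)$ is within $o_p(1)$ of a function of $\mu$. Apply the observation to $Y=L(h;\lambda)$, with $\mathcal S$ generated by $\mu$.

(b) It suffices to consider sequences along which $W$ is bounded or $W\to\infty$. In the first case, (a), the Neyman-Pearson lemma and Le Cam's third lemma (van der Vaart, 1998, Chapter 6) give the result. In the second case, we must show that the powers tend to one. Fix $M>0$. As $s$ increases from zero, $W(sh)$ increases continuously, possibly reaching $\infty$. So $W(sh)=M$ for some $s\in(0,1)$.

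Apply the most powerful $\lambda$-based test against $sh$ to $\sqrt sX+\sqrt{1-s}Z$. Averaged over $Z$, this is a $\lambda$-based test of size $\alpha$. Its power against $h$ is $\beta_\lambda(sh)$. Hence
\begin{equation}\label{lower}
\liminf\beta_\lambda(h)\ge1-\Phi[\Phi^{-1}(1-\alpha)-\sqrt M].
\end{equation}
Now let $M\to\infty$.

For $\mu$, the scale of the added noise must be estimated. Put $n_0=\lfloor\sqrt n\rfloor$. Let $\hat\sigma^2$ be the mean squared modulus of the entries in the first $n_0$ columns of $X$, and let $X_1$ consist of the other columns. Since $\tr\Sigma=p$, the estimator has mean one and variance at most $1/(\nu n_0)$. The quantity $W$ computed for sample size $n-n_0$ also tends to infinity. Choose $s$ so that it equals $M$ at $sh$. Apply the most powerful $\mu$-based test against $sh$, for this sample size, to
\[
\sqrt s\,X_1+\sqrt{1-s}\,\hat\sigma Z .
\]
Given the first $n_0$ columns, these data are spherical under the null, so the size is $\alpha$. Under the alternative, their covariance matrix corresponds to $s'h$, where $s'=s/\{s+(1-s)\hat\sigma^2\}$. Thus $s'/s\to1$ in probability.

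For non-random $s'$ with $s'/s\to1$, the sequence $W(s'h)$ is bounded and $\ell(s'h)-\ell(sh)=o_p(1)$. Part (a) and uniform integrability give $\E|L(s'h;\mu)-L(sh;\mu)|\to0$. So the power of our test tends to the right side of (\ref{lower}). The test is invariant under rescaling and under left multiplication by orthogonal or unitary matrices. Averaging it over $Z$ and over right multiplications does not change its power and makes it a function of $\mu$. Hence (\ref{lower}) holds for $\beta_\mu$ as well.

(c) If $W$ is bounded, mutual contiguity follows from (a) and Le Cam's first lemma. If $W\to\infty$ along a subsequence, then (b), applied to every $\alpha$, shows that the two laws are asymptotically singular along it. $\square$

\end{document}
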